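\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\wP}{\widehat{P}}
\newcommand{\wQ}{\widehat{Q}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Haberland's formula and the area of a hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pa\c{s}ol and Popa expressing the Petersson product of two modular
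forms, cuspidal or not, in terms of their period polynomials. The proof applies to every finite index subgroup
of the modular group and every integral weight $k\ge 2$, and it includes the refinement for even and odd parts.
We show that both sides of the formula compute the symplectic area of the image of a truncated ideal triangle
under the period map.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ and $g$ be modular forms of integral weight $k\ge 2$ for a subgroup $\Gamma$ of finite index in
$\Gamma_1=\SL_2(\Z)$, and let $\hr_f$, $\hr_g$ be their period polynomials. Haberland's formula, in the general form
due to Pa\c{s}ol and Popa \cite[Theorems 3.2, 3.3 and 8.6]{PP}, consists of the identities
\[
\{\hr_f,\ov{\hr_g}\}=-6(2i)^{k-1}(f,g),\qquad \{\hr_f,\hr_g\}=0,
\]
together with a refinement which uses only the even or the odd part of each period polynomial. Here $(f,g)$ is
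the Petersson product, regularized as in \cite{Z81}, and $\{\cdot,\cdot\}$ is an explicit pairing. It has one term
for cusp forms and four terms in general. The purpose of this note is to derive the whole statement from the
formula for the area of a polygon.

The case of cusp forms for $\Gamma_1$ is due to Haberland \cite{H}, and has its origin in work of Eichler and
Shimura; see also \cite{KZ}. Subgroups were treated by Merel \cite{M} in weight two, and by Cohen \cite{Co} and
Pa\c{s}ol and Popa in any weight. Later accounts include that of Brown \cite[\S 9]{Br} in level one, that of
Bernardi and Perrin-Riou \cite{BP} when one of the forms is cuspidal, and that of Cohen \cite{Co2}, in terms of
partial periods, when the Petersson integral converges. For two arbitrary forms on an arbitrary $\Gamma$, the only
proof we know is the one in \cite[\S 8.2]{PP}. There Stokes' theorem on the standard fundamental domain
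produces integrals ending at the elliptic points. These are removed by a series of identities in the group ring
of $\PSL_2(\Z)$, with the correction terms coming from the cusps carried through each step.

Our proof uses no integrals ending at elliptic points and no group ring identities, and it does not separate cusp
forms from Eisenstein series. After stating the theorem in Section \ref{sec2}, we consider in Section \ref{sec3}
the signed area between a path and its chord in a symplectic vector space. The main observation is that this area
vanishes for the image of each side of the ideal triangle $(0,\infty,1)$, because each side is reversed by an
element of $\Gamma_1$. For cusp forms the image of the ideal triangle therefore has the same area as a straight
triangle, and this equality is Haberland's formula. In general we cut off the three corners and compute the area
of the resulting hexagon. In Section \ref{sec4} we read off the pairing of \cite{PP} from that area, term by term.
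In particular, the extra term which occurs in odd weight is the area between the three horocyclic sides and their chords.

The tools are not new. The signed area is an iterated integral of length two, and the rules
\eqref{rules} which it obeys are Chen's \cite{Ch}. The same hexagon is used by Manin \cite{Ma} to prove the
three-term relation for iterated integrals of cusp forms. Our constant terms are a form of Deligne's
regularization at a tangential base point, used for modular forms in \cite{Br}; the infinitesimal symbols of
Stevens play the same role in \cite{BP}. Lemma \ref{l_per} is a variant of \cite[Prop.~8.1]{PP}, based on a primitive
found in \cite{KZ}, and the passage to even and odd parts follows \cite{PP}. What we add is the
identification of the full pairing with the area of the hexagon.

All the steps are proved below. We assume only Stokes' theorem and the definition of a modular form.

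\section{Period polynomials and Haberland's formula}\label{sec2}

We mostly keep the notation of \cite{PP}. Put $w=k-2$, $J=-I$, and
\[
S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\quad
T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\quad U=TS,\quad
\epsilon=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right).
\]
A matrix $\gamma$ with lower row $(c,d)$ acts on functions of one variable by
$(\phi|\gamma)(X)=\phi(\gamma X)(cX+d)^w$, except that on modular forms the stroke has its usual meaning in
weight $k$. The group $\Gamma_1$ acts on families of functions indexed by $A\in\Gamma\backslash\Gamma_1$ by
$(P|\gamma)(A)=P(A\gamma^{-1})|\gamma$. Let $V$ be the space of families of complex polynomials of degree at most $w$
with $P|J=P$. We also view $V$ as a left $\PSL_2(\Z)$-module, by
\[
\gamma P:=P|\gamma^{-1}.
\]
Complex conjugation acts on coefficients, and commutes with these actions.

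Polynomials of degree at most $w$ carry the bilinear form
$\langle\sum u_nX^n,\sum v_nX^n\rangle=\sum(-1)^{w-n}\binom wn^{-1}u_nv_{w-n}$, for which
\begin{equation}\label{pow}
\langle (aX+b)^w,(cX+d)^w\rangle=(ad-bc)^w .
\end{equation}
Since $w$-th powers span, acting by $\gamma$ on both arguments multiplies this form by $(\det\gamma)^w$. Hence
\[
\lla P,Q\rra=\av_A\langle P(A),Q(A)\rangle
\]
is a $\Gamma_1$-invariant form on $V$, where $\av_A$ denotes the average over $\Gamma\backslash\Gamma_1$.

Suppose that a function of the real variable $Y$ equals $\pi(Y)+O(e^{-\delta Y})$ as $Y\to\infty$, with $\pi$ a
polynomial and $\delta>0$. Then $\pi$ is unique, and we call $\pi(0)$ the \emph{constant term} of the function,
written $\CT$. Such functions form an algebra, and $\CT$ is an algebra homomorphism commuting with conjugation.
Applied coordinatewise to vector-valued functions, it therefore commutes with all linear and bilinear maps.

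Let $f\in M_k(\Gamma)$, and write $z=x+iy$ for a point of the upper half-plane $\HH$. For some $\delta>0$ we have
$(f|A)(z)=a_A(f)+O(e^{-\delta y})$ as $y\to\infty$, uniformly in $x$, where the constants satisfy
$a_{AT}(f)=a_A(f)=(-1)^wa_{AJ}(f)$. Let $\F_Y$ be the region $|x|\le\frac12$, $|z|\ge1$, $y\le Y$ in $\HH$. The
Petersson product of $f,g\in M_k(\Gamma)$ is
\begin{equation}\label{pet}
(f,g)=\CT\,\av_A\int_{\F_Y}(f|A)(z)\,\ov{(g|A)(z)}\,y^w\,dx\,dy .
\end{equation}
This is the definition of \cite{Z81,PP}, because each integral equals
$a_A(f)\ov{a_A(g)}\,Y^{k-1}/(k-1)$, plus a constant, plus an exponentially small term.

The period polynomial of $f$ is $\hr_f=\tf|(1-S)$, where
\[
\tf(A)(z)=\int_z^{i\infty}\big[(f|A)(t)-a_A(f)\big](t-z)^w\,dt .
\]
We attach to $f$ a closed $V$-valued $1$-form $\omega_f$ on $\HH$, a $V$-valued polynomial $e_f$, and a family
$\rho_f^0$:
\begin{gather*}
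\omega_f(A)=(f|A)(z)(z-X)^w\,dz,\qquad e_f(z)(A)=a_A(f)(z-X)^w,\\
\rho_f^0(A)=(-1)^wa_A(f)\frac{X^{w+1}}{w+1}.
\end{gather*}
For $\gamma\in\Gamma_1$ they satisfy
\begin{equation}\label{equi}
\gamma^*\omega_f=\gamma\,\omega_f,\qquad e_f(z+1)=Te_f(z),\qquad \int_{-1}^1e_f(t)\,dt=\rho_f^0|(T-T^{-1}).
\end{equation}
The first identity follows from $\gamma z-\gamma X=(z-X)/\big((cz+d)(cX+d)\big)$, and the other two from
$a_{AT}(f)=a_A(f)$.

\begin{lemma}\label{l_per}
The constant term $\rho_f=\CT\int_{i/Y}^{iY}\omega_f\in V$ exists, and
\[
\hr_f=\rho_f+\rho_f^0|(1-S).
\]
\end{lemma}
\begin{proof}
The function
\[
F(z)=\int_0^ze_f(t)\,dt-\int_z^{i\infty}\big(\omega_f-e_f(t)\,dt\big)
\]
is a primitive of $\omega_f$ with $\CT F(iY)=0$. By \eqref{equi}, $F(Sz)|S$ is also a primitive, so
$R=F(Sz)|S-F(z)\in V$ does not depend on $z$. Taking $z=i/Y$ gives
$\int_{i/Y}^{iY}\omega_f=R+F(iY)|(1-S)$, whence $\rho_f=R$. On the other hand, the substitution $X=z$ turns $F(z)$
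into $\rho_f^0-\tf$, and $F(Sz)|S$ into $(\rho_f^0-\tf)|S$. Thus $R=(\tf-\rho_f^0)|(1-S)$.
\end{proof}

Consider now all families $\wP=P+P^0|(1-S)$ with $P\in V$ and $P^0(A)=c_AX^{w+1}$, where
$c_{AT}=c_A=(-1)^wc_{AJ}$. Only the monomials $X^{w+1}$ and $X^{-1}$ occur in $P^0|(1-S)$, so $\wP$ determines $P$
and $P^0$. Note also that $P^0|(T-T^{-1})\in V$. If $\wQ=Q+Q^0|(1-S)$ is a second such family, with
$Q^0(A)=c'_AX^{w+1}$, the pairing of \cite{PP} is
\begin{equation}\label{pair}
\begin{split}
\{\wP,\wQ\}={}&\lla P|(T-T^{-1}),Q\rra\\
&+2\lla P^0|(T-T^{-1}),Q\rra-2\lla P,Q^0|(T-T^{-1})\rra+I_k,
\end{split}
\end{equation}
where $I_k=0$ for even $k$, and $I_k=\frac{6(k-1)}{k}\av_A(c_Ac'_A)$ for odd $k$.

When $\epsilon$ normalizes $\Gamma$ we put $A'=\epsilon A\epsilon$ and $(\wP|\epsilon)(A)(X)=\wP(A')(-X)$. The even and
odd parts of $\wP$ are $\wP^\pm=\frac12(\wP\pm\wP|\epsilon)$.

\begin{theorem}[Pa\c{s}ol--Popa]\label{main}
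Let $\Gamma$ have finite index in $\Gamma_1$, let $k\ge2$, and put $C_k=-(2i)^{k-1}$. The following hold for all
$f,g\in M_k(\Gamma)$.

$\mathrm{(a)}$ $\ 6C_k\,(f,g)=\{\hr_f,\ov{\hr_g}\}$.

$\mathrm{(b)}$ $\ \{\hr_f,\hr_g\}=0$.

$\mathrm{(c)}$ If $\epsilon$ normalizes $\Gamma$, and $\kappa_1,\kappa_2$ are signs with
$\kappa_1\kappa_2=(-1)^{k-1}$, then
\[
3C_k\,(f,g)=\{\hr_f^{\,\kappa_1},\ov{\hr_g^{\,\kappa_2}}\}.
\]
\end{theorem}

This is \cite[Theorem 8.6]{PP}. For a cusp form we have $\rho_f^0=0$ and $\hr_f=\int_0^{i\infty}\omega_f$, so it contains
\cite[Theorems 3.2 and 3.3]{PP}.

\section{The area of a hexagon}\label{sec3}

In this section $W$ is any finite-dimensional representation of $\PSL_2(\Z)$ with an invariant alternating bilinear
form $[\cdot,\cdot]$, and $\Omega=d\Phi$ is a smooth closed $W$-valued $1$-form on $\HH$ such that
$\gamma^*\Omega=\gamma\,\Omega$ for all $\gamma$. For a piecewise smooth path $p$ in $\HH$ from $z_0$ to $z_1$, put
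\[
v(p)=\int_p\Omega,\qquad \lambda(p)=\int_p[\Phi-\Phi(z_0),\Omega].
\]
Thus $v(p)$ is the chord of the path $\Phi\circ p$, and $\lambda(p)$ is twice the signed area between that path and
its chord. Writing $p\cdot q$ for $p$ followed by $q$, we have $v(\gamma p)=\gamma v(p)$ and
\begin{equation}\label{rules}
\begin{gathered}
\lambda(\gamma p)=\lambda(p),\qquad \lambda(p^{-1})=-\lambda(p),\\
\lambda(p\cdot q)=\lambda(p)+\lambda(q)+[v(p),v(q)].
\end{gathered}
\end{equation}
The first rule holds because $\Phi(\gamma z)-\Phi(\gamma z_0)=\gamma(\Phi(z)-\Phi(z_0))$. The other two follow from
$\Phi-\Phi(z_0)=\Phi-\Phi(z_1)+v(p)$ and $[v(p),v(p)]=0$.

Fix $Y>1$. Let $\sigma$ be the vertical segment from $i/Y$ to $iY$, and let $\tau$ be the horizontal segment from $iY$
to $iY+1=U(i/Y)$. As $U$ has order three on $\HH$, the path
\[
\ell=(\sigma\cdot\tau\cdot U\sigma)\cdot(U\tau\cdot U^2\sigma\cdot U^2\tau)
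\]
is closed. It runs clockwise around the hexagon $\Delta_Y$ obtained from the ideal triangle $(0,\infty,1)$ by cutting
off its corners along $\tau$, $U\tau$ and $U^2\tau$.

\begin{lemma}\label{l_hex}
With $\alpha=v(\sigma)$ and $\beta=v(\tau)$, we have
\begin{equation}\label{hex}
\lambda(\ell)=[T\alpha,\alpha]+2[\alpha,\beta+T^{-1}\beta]+3\lambda(\tau)+[T^{-1}\beta,S\beta].
\end{equation}
\end{lemma}
\begin{proof}
Since $S\sigma=\sigma^{-1}$, we have $S\alpha=-\alpha$, and $\lambda(\sigma)=0$ by \eqref{rules}. The two bracketed halves of
$\ell$ have opposite chords, so $\lambda(\ell)$ is the sum of
\begin{align*}
\lambda(\sigma\cdot\tau\cdot U\sigma)&=\lambda(\tau)+[\alpha,\beta]+[\beta,U\alpha]+[\alpha,U\alpha],\\
\lambda(U\tau\cdot U^2\sigma\cdot U^2\tau)&=2\lambda(\tau)+[\alpha,\beta]+[\beta,U\alpha]+[\beta,U\beta].
\end{align*}
From $U=TS$ we get $[\alpha,U\alpha]=[T\alpha,\alpha]$, $[\beta,U\alpha]=[\alpha,T^{-1}\beta]$ and
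$[\beta,U\beta]=[T^{-1}\beta,S\beta]$.
\end{proof}

\section{Proof of Haberland's formula}\label{sec4}

\subsection{Parts (a) and (b)}
We prove both parts at once, by taking the constant term of \eqref{hex}. Put $\wP=\hr_f$ and $a_A=a_A(f)$, and let
\[
(\eta,\ \wQ,\ b_A)=
\begin{cases}
(\ov{\omega_g},\ \ov{\hr_g},\ \ov{a_A(g)})&\text{in case (a)},\\
(\omega_g,\ \hr_g,\ a_A(g))&\text{in case (b)}.
\end{cases}
\]
We apply Section \ref{sec3} to
\[
W=V\oplus V,\quad \Omega=(\omega_f,\eta),\quad
[(P_1,Q_1),(P_2,Q_2)]=\lla P_2,Q_1\rra-\lla P_1,Q_2\rra .
\]

\emph{The left side of \eqref{hex}.} The $2$-form $\theta=\lla\omega_f\wedge\eta\rra$ is $\Gamma_1$-invariant. It is zero in
case (b), while in case (a) formula \eqref{pow} gives
\[
\theta=\av_A\big(f|A\cdot\ov{g|A}\big)(z-\ov z)^w\,dz\wedge d\ov z
=C_k\av_A\big(f|A\cdot\ov{g|A}\big)\,y^w\,dx\wedge dy .
\]
If $\Phi=(\Phi_1,\Phi_2)$, the $1$-form $[\Phi,\Omega]=\lla\omega_f,\Phi_2\rra-\lla\Phi_1,\eta\rra$ has differential
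$-2\theta$. As $\ell$ runs clockwise, Stokes' theorem gives $\lambda(\ell)=2\int_{\Delta_Y}\theta$. The geodesics joining
the fixed point of $U$ to $i$, $Ui$ and $U^2i$ cut $\Delta_Y$ into three pieces permuted by $U$, and the top piece is
$\F_Y$ with its left half translated by $T$. Hence $\lambda(\ell)=6\int_{\F_Y}\theta$. By \eqref{pet},
$\CT\lambda(\ell)$ equals $6C_k(f,g)$ in case (a), and $0$ in case (b).

\emph{The right side of \eqref{hex}.} Lemma \ref{l_per} gives $\CT\alpha=(P,Q)$. For real $t$ define
$E(t)=(E_1(t),E_2(t))\in W$ by
\[
E_1(t)(A)=a_A(t-X)^w,\qquad E_2(t)(A)=b_A(t-X)^w .
\]
Along $\tau$, parametrized by $z=t+iY$, we have $\Omega=\big(E_Y(t)+O(e^{-\delta Y})\big)dt$ uniformly in $t$, where
$E_Y(t)$ is a polynomial in $t$ and $Y$ which reduces to $E(t)$ at $Y=0$. Therefore
\[
\CT\beta=\int_0^1E(t)\,dt,\qquad \CT\lambda(\tau)=\iint_{0<s<t<1}[E(s),E(t)]\,ds\,dt,
\]
and $\CT T^{-1}\beta=\int_{-1}^0E(t)\,dt$ by \eqref{equi}. Using \eqref{equi} again, together with \eqref{pow}, we find
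\begin{align*}
\CT\,[T\alpha,\alpha]&=\lla P,TQ\rra-\lla TP,Q\rra=\lla P|(T-T^{-1}),Q\rra,\\
\CT\,2[\alpha,\beta+T^{-1}\beta]&=2\lla P^0|(T-T^{-1}),Q\rra-2\lla P,Q^0|(T-T^{-1})\rra,\\
\CT\,3\lambda(\tau)&=3\av_A(a_Ab_A)\iint_{0<s<t<1}\big((t-s)^w-(s-t)^w\big)\,ds\,dt\\
&=\frac{3\,(1-(-1)^k)}{k(k-1)}\av_A(a_Ab_A)=I_k,
\end{align*}
the last step because $a_Ab_A=(k-1)^2c_Ac'_A$. These are exactly the terms of \eqref{pair}.

The remaining term of \eqref{hex} has constant term $\int_{-1}^0\int_0^1[E(s),SE(t)]\,dt\,ds$. Since $S$ is an
involution of $V$ preserving $\lla\cdot,\cdot\rra$, the integrand is
$\lla E_1(t),SE_2(s)\rra-\lla E_1(s),SE_2(t)\rra$. It vanishes, because
\[
\lla E_1(s),SE_2(t)\rra=\av_A(a_Ab_{AS^{-1}})\,\langle(s-X)^w,(tX+1)^w\rangle
\]
is a constant multiple of $(1+st)^w$ by \eqref{pow}, and so is symmetric in $s$ and $t$. Thus
$\CT\lambda(\ell)=\{\wP,\wQ\}$, which proves (a) and (b). \qed

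\begin{remark}
For cusp forms, $\beta$ and $\lambda(\tau)$ tend to zero and no constant terms are needed. The whole argument then reads
$6\int_{\F_\infty}\theta=[T\alpha,\alpha]$, with $\alpha=\int_0^{i\infty}\Omega$. The right side is twice the area of the
triangle with sides $\alpha$, $U\alpha$, $U^2\alpha$.
\end{remark}

\subsection{Even and odd parts}
Assume that $\epsilon$ normalizes $\Gamma$, and put $\nu=(-1)^{k-1}$. We have $P|\gamma|\epsilon=P|\epsilon|\gamma'$ for
any family $P$, with $S'=JS$ and $T'=T^{-1}$. Hence the two components of $\wP|\epsilon$ are $P|\epsilon$ and
$P^0|\epsilon$. The action of $\epsilon$ multiplies $\lla\cdot,\cdot\rra$ by $(-1)^w$, anticommutes with $T-T^{-1}$, and
leaves $I_k$ unchanged. Since $I_k=0$ when $\nu=-1$, it follows from \eqref{pair} that
\begin{equation}\label{eps}
\{\wP|\epsilon,\wQ|\epsilon\}=\nu\{\wP,\wQ\}.
\end{equation}

Let $g^*(z)=\ov{g(-\ov z)}$. Then $g^*|A=(g|A')^*$, so $g^*\in M_k(\Gamma)$ and
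$\ov{\rho^0_{g^*}}=\nu\,\rho_g^0|\epsilon$. Along the imaginary axis, where $\ov z=-z$, we also get
$\ov{\omega_{g^*}}=\nu\,\omega_g|\epsilon$. Lemma \ref{l_per} now shows that $\ov{\hr_{g^*}}=\nu\,\hr_g|\epsilon$.

Take $\wP=\hr_f$ and $\wQ=\ov{\hr_g}$. Then $\{\wP,\wQ|\epsilon\}=\nu\{\hr_f,\hr_{g^*}\}=0$ by (b), and so
$\{\wP|\epsilon,\wQ\}=0$ by \eqref{eps}. Expanding, and using \eqref{eps} once more, we obtain
\[
\{\wP^{\kappa_1},\wQ^{\kappa_2}\}=\tfrac14(1+\kappa_1\kappa_2\nu)\{\wP,\wQ\}.
\]
For $\kappa_1\kappa_2=\nu$ this equals $3C_k(f,g)$ by (a). This proves (c), and with it Theorem \ref{main}. \qed

\subsection{An example}
As a check on signs, let $\Gamma=\Gamma_1$ and $f=g=\frac1{240}+\sum_{n\ge1}\sigma_3(n)q^n$, of weight $4$. The critical values of
$L(s,f)=\zeta(s)\zeta(s-3)$ give
\[
\rho_f=-i\xi(X^2-1)-\frac{X}{144},\qquad \rho_f^0=\frac{X^3}{720},\qquad\text{where } \xi=\frac{\zeta(3)}{8\pi^3}.
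\]
The two lines of \eqref{pair} contribute $-i\xi/36$ and $-i\xi/45$ to $\{\hr_f,\ov{\hr_f}\}$. Since $6C_4=48i$, we find
$(f,f)=-\zeta(3)/(7680\pi^3)$. This agrees with the value
$\frac{\pi}{3}\cdot\frac{3!}{(4\pi)^4}\operatorname{Res}_{s=4}\sum\sigma_3(n)^2n^{-s}$ given by the Rankin--Selberg
method \cite{Z81}, the residue being $\zeta(4)\zeta'(-2)/\zeta(2)=-\zeta(3)/60$.

\begin{thebibliography}{99}

\bibitem{BP} D.~Bernardi, B.~Perrin-Riou, \emph{Symboles modulaires et produit de Petersson}, arXiv:2001.02586.

\bibitem{Br} F.~Brown, \emph{Multiple modular values and the relative completion of the fundamental group of
$M_{1,1}$}, arXiv:1407.5167.

\bibitem{Ch} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem{Co} H.~Cohen, \emph{Haberland's formula and numerical computation of Petersson scalar products},
ANTS X, Open Book Series 1 (2013), 249--270.

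\bibitem{Co2} H.~Cohen, \emph{Expansions at cusps and Petersson products in Pari/GP}, arXiv:1809.10908.

\bibitem{H} K.~Haberland, \emph{Perioden von Modulformen einer Variabler und Gruppencohomologie I},
Math. Nachr. 112 (1983), 245--282.

\bibitem{KZ} W.~Kohnen, D.~Zagier, \emph{Modular forms with rational periods}, in: Modular Forms
(R.~A.~Rankin, ed.), Ellis Horwood, 1984, 197--249.

\bibitem{Ma} Yu.~I.~Manin, \emph{Iterated integrals of modular forms and noncommutative modular symbols},
arXiv:math/0502576.

\bibitem{M} L.~Merel, \emph{Symboles de Manin et valeurs de fonctions $L$}, in: Algebra, Arithmetic, and Geometry,
Vol.~II, Progr. Math. 270 (2009), 283--309.

\bibitem{PP} V.~Pa\c{s}ol, A.~A.~Popa, \emph{Modular forms and period polynomials}, Proc. Lond. Math. Soc. 107
(2013), 713--743; arXiv:1202.5802.

\bibitem{Z81} D.~Zagier, \emph{The Rankin--Selberg method for automorphic functions which are not of rapid decay},
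J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 415--437.

\end{thebibliography}

\end{document}
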